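# Depth reduction for multiple polylogarithms with repeated arguments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an iterated integral of weight $n$ whose word consists of $s$ constant blocks has depth at most $\frac{2^{s-1}-1}{2^s-1}\,n+O(s)$ modulo products. For every $s$ the slope is smaller than the slope $\frac12$ of Rudenko's general bound. For two blocks and $m$ further arbitrary letters the bound is $(n+2m-1)/3$, and this slope is optimal. We deduce new cases, in all large even weights, of the higher Nielsen formulae predicted by Goncharov's depth conjecture. We also extend the algebraic functional equations of Nielsen polylogarithms to arbitrary weight.

## 1. Introduction

The multiple polylogarithm
$$\operatorname{Li}_{n_1,\dots,n_d}(z_1,\dots,z_d)=\sum_{0<k_1<\dots<k_d}\frac{z_1^{k_1}\cdots z_d^{k_d}}{k_1^{n_1}\cdots k_d^{n_d}}$$
has weight $n=n_1+\dots+n_d$. Modulo products it can often be rewritten using fewer than $d$ summations, and we call the smallest possible number its *depth*. Goncharov's depth conjecture [Go, Conjecture 7.6] predicts that the depth can be read off from the motivic cobracket.

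Rudenko [Ru] proved that the depth in weight $n\ge 2$ is at most $\lfloor n/2\rfloor$. Charlton, Gangl and Radchenko [CGR, Theorem 7] showed that the Nielsen polylogarithms
$$S_{q,p}(z)=(-1)^p\,I(0;\{1\}^p,\{0\}^q;z),\qquad p+q=n,$$
satisfy the much better bound $\lfloor (n+1)/3\rfloor$. Their proof uses the anharmonic symmetries of $\mathbb P^1\smallsetminus\{0,1,\infty\}$. We show that a saving proportional to the weight occurs whenever the word has boundedly many blocks, whatever its letters are.

We state the result for correlators, which are recalled in Section 2. Every iterated integral is, modulo products, a difference of two correlators.

**Theorem 1.** *Let $F$ be a field of characteristic $0$, let $b\ge2$ and $x_1,\dots,x_b\in F$. Let $a_1,\dots,a_b$ be positive integers with sum $n+1\ge3$, of which at most $s$ exceed $1$, where $1\le s\le b$. Then $\operatorname{Cor}(\{x_1\}^{a_1},\dots,\{x_b\}^{a_b})$ has depth at most*
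$$b-2+\left\lfloor\frac{(2^{s-1}-1)(n+1-b)+\eta}{2^s-1}\right\rfloor,\tag{1}$$
*where $\eta=1$ if $s=b$, and $\eta=0$ otherwise.*

The case $s=2$, $b=3$ is the bound of [CGR]. All arguments in the reduction lie in $F$, so no roots are extracted.

Our main application concerns weight $2k$ and depth $k$, where the basic function is $\operatorname{Li}_{k;1,\dots,1}(z_1,\dots,z_k)$. The depth conjecture predicts that it behaves like the dilogarithm in each argument, modulo lower depth. This was proved for $k=2$ by Gangl [Ga2], and for $k=3$ by Matveiakin and Rudenko [MR] together with Charlton [Ch].

In particular the function should have depth less than $k$ as soon as one argument equals $1$. These are the *higher Nielsen formulae* [Ch, Conjecture 2.21], and they are the first step of the proof for $k=3$. For general $k$, the bound of [CGR] gives the one-variable case $(1,\dots,1,z)$. We obtain the following.

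**Theorem 2.** *Let $z_1,\dots,z_k\in F^\times$. Suppose that exactly $m$ of the $z_i$ differ from $1$, and that the others form $r\ge1$ maximal runs of consecutive entries. If $k\ge 2^rm$, then $\operatorname{Li}_{k;1,\dots,1}(z_1,\dots,z_k)$ has depth at most $k-1$. In particular this holds*

1. *whenever $z_1,\dots,z_k$ contains at least $k/2$ consecutive ones;*
2. *for arbitrary positions of the ones, whenever $k\ge 2^{m+1}m$.*

Thus, for each fixed number of variables, the higher Nielsen formulae hold in all but finitely many weights.

The proof of Theorem 1 has two steps. We collect the correlators with given letters into a homogeneous polynomial. Rudenko's quadrangular polylogarithms show that its low-order Taylor coefficients at each vertex of the cube $\{0,1\}^s$ have low depth (Section 3). A zero estimate then shows that these coefficients determine the polynomial (Section 4). For Nielsen polylogarithms the three non-zero vertices of the square correspond to the three anharmonic arguments in [CGR], whose proof is the model for ours.

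Section 5 contains the applications. In Section 6 we extend to all weights the algebraic families of functional equations found in [CGR] in weights $5$ to $8$.

These results fall short of the depth conjecture. We do not prove the higher Nielsen formula with a single argument equal to $1$, nor the five-term relation for $I_{4,1}^+$ discussed in [CGR].

## 2. Correlators and the depth filtration

### 2.1. The Lie coalgebra

We work in the Lie coalgebra $\mathcal L_\bullet(F)$ of formal multiple polylogarithms of [CMRR]. Identities in it imply the corresponding Hodge and motivic identities. Throughout, the weight $n$ is at least $2$.

The $\mathbb Q$-vector space $\mathcal L_n(F)$ is spanned by the correlators $\operatorname{Cor}(x_0,\dots,x_n)$ with $x_i\in F$. We use the following properties.

- Correlators are invariant under cyclic permutations, and under $x_i\mapsto \lambda x_i+\mu$ with $\lambda\ne0$.
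- We have $\operatorname{Cor}(0,\dots,0)=\operatorname{Cor}(1,0,\dots,0)=0$.
- For $t_0\in\mathbb P^1(F)$ there is a linear specialisation map $\mathcal L_n(F(t))\to\mathcal L_n(F)$. If the entries of a correlator are regular at $t_0$, and their values there are not all equal, then its specialisation is obtained by evaluating the entries.

Iterated integrals and multiple polylogarithms are given by
$$I(x_0;x_1,\dots,x_n;x_{n+1})=\operatorname{Cor}(x_1,\dots,x_{n+1})-\operatorname{Cor}(x_0,\dots,x_n),\tag{2}$$
$$\operatorname{Li}_{n_0;n_1,\dots,n_d}(z_1,\dots,z_d)=(-1)^dI\big(0;\{0\}^{n_0},w_0,\{0\}^{n_1-1},\dots,w_{d-1},\{0\}^{n_d-1};w_d\big),\tag{3}$$
where $w_i=z_1\cdots z_i$ and $w_0=1$.

### 2.2. Depth

Let $\mathcal D_d\subset\mathcal L_n(F)$ be the span of the correlators with at most $d+1$ non-zero entries. By (2), (3), cyclic symmetry and induction on $d$, this is the span of the functions (3) with at most $d$ arguments. So $\mathcal D_\bullet$ is the usual depth filtration. Clearly $\mathcal D_n=\mathcal L_n(F)$.

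Specialisation preserves $\mathcal D_d$. Indeed, for $d<n$ each generator has a zero entry. After rescaling by a power of a uniformiser, a non-zero generator is therefore specialised by evaluation, and this creates no new non-zero entries.

### 2.3. Quadrangular polylogarithms

We regard elements of $F$ as non-commuting letters. In this notation juxtaposition means concatenation, and sums are formal. For a power series $u$ in these letters, $\operatorname{Cor}_n(u)$ is obtained by applying $\operatorname{Cor}$ linearly to the words of length $n+1$ in $u$. Put
$$y^*=\sum_{j\ge0}y^j,\qquad y^+=\sum_{j\ge1}y^j .$$

The quadrangular polylogarithm of weight $n$ on $2d+2$ points, as defined in [Ru, §5.1] and [MR, §3.2], is then
$$\operatorname{QLi}_n(x_0,y_0,\dots,x_d,y_d)=(-1)^{d+1}\operatorname{Cor}_n\Big(\prod_{i=0}^d(y_i-x_i)\,y_i^*\Big).$$
The only deep result we need is the following consequence of the quadrangulation formula.

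**Theorem 3** (Rudenko [Ru, Theorem 1.2]; see [MR] and [Ch, §3] for the formal setting). *For independent variables $x_i,y_i$, the element $\operatorname{QLi}_n(x_0,y_0,\dots,x_d,y_d)$ lies in $\mathcal D_d$, whatever the weight $n$.*

## 3. Taylor coefficients of low depth

We first degenerate Theorem 3 into a form in which each factor involves only the letters of one or two blocks.

**Lemma 4.** *Let $u_0,\dots,u_d$ be series, each of the form $x$, $y^+$ or $xy^+$ with $x,y\in F$. Suppose that the letters occurring in them are not all equal. Then $\operatorname{Cor}_n(u_0\cdots u_d)\in\mathcal D_d$.*

*Proof.* Each word in the product contains all of the letters, so it is not constant. By specialisation, we may therefore assume that the letters are independent variables.

If every $u_i$ has the form $x$, the product is a single word of length $d+1$. It contributes only when $n=d$, and then there is nothing to prove. So assume that some $u_j$ has the second or third form. We start from
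$$\operatorname{Cor}_n\Big(\prod_{i=0}^d(y_i-x_i)\,y_i^*\Big)\in\mathcal D_d .$$

*Step 1.* For each $i$ with $u_i$ of the first form, in turn, specialise $y_i\to\infty$. The copies of $y_i$ in any word are consecutive. Hence a word containing $a\ge1$ of them specialises to $\operatorname{Cor}(\{1\}^a,\{0\}^{n+1-a})$, which depends only on $a$.

For fixed $a$ the coefficients of these words add up to zero. To see this, identify all letters other than $y_i$: the factor $(y_j-x_j)y_j^*$ then vanishes. So only the words without $y_i$ survive, and the $i$-th factor is replaced by $-x_i$.

*Step 2.* For any chosen set of the remaining indices $i$, in turn, specialise $x_i\to\infty$. A word contains $x_i$ at most once. If it does, it specialises to $\operatorname{Cor}(1,0,\dots,0)=0$. Thus the $i$-th factor is replaced by $y_i^+$.

Each of the remaining factors may therefore be taken to be either $y_i^+$ or $(y_i-x_i)y_i^*$. By multilinearity it may also be their difference $x_iy_i^*$. This proves the assertion, for independent variables, for all products of factors $x$, $y^+$ and $xy^*$. Since $xy^+=xy^*-x$, the lemma follows. ∎

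Now fix $x_1,\dots,x_b\in F$, not all equal, and a subset $J\subset\{1,\dots,b\}$ with $s\ge1$ elements. Let $t_i$ be commuting variables for $i\in J$, and put $t_i=0$ for $i\notin J$. Define
$$P(t)=\operatorname{Cor}_n\Big(\prod_{i=1}^b\frac{x_i}{1-t_ix_i}\Big)=\sum_{a_1+\dots+a_b=n+1}\operatorname{Cor}(\{x_1\}^{a_1},\dots,\{x_b\}^{a_b})\prod_{i\in J}t_i^{a_i-1},\tag{4}$$
where all $a_i\ge1$, and $a_i=1$ for $i\notin J$. This is a homogeneous polynomial of degree
$$N=n+1-b$$
in $s$ variables, with coefficients in $\mathcal L_n(F)$.

**Proposition 5.** *Let $\varepsilon\in\{0,1\}^J$ be non-zero. The Taylor coefficients of $P$ of total order $\rho$ at $\varepsilon$ have depth at most $b+\rho-2$, unless $s=b$ and $\varepsilon=(1,\dots,1)$. In that case they have depth at most $b+\rho-1$.*

*Proof.* Put $\varepsilon_i=0$ for $i\notin J$. Let $v_i=x_i/(1-\varepsilon_ix_i)$, so that $v_i=x_i$ if $\varepsilon_i=0$, and $v_i=x_i^+$ if $\varepsilon_i=1$. We have
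$$\frac{x_i}{1-(\varepsilon_i+\tau_i)x_i}=\frac{v_i}{1-\tau_iv_i}=\sum_{\rho_i\ge0}\tau_i^{\rho_i}v_i^{\rho_i+1}.$$
So the coefficient of $\prod\tau_i^{\rho_i}$ in $P(\varepsilon+\tau)$ is
$$\operatorname{Cor}_n\big(v_1^{\rho_1+1}\cdots v_b^{\rho_b+1}\big),$$
with $\rho_i=0$ for $i\notin J$. This product has $b+\rho$ factors of the form $x$ or $y^+$. By Lemma 4 the coefficient has depth at most $b+\rho-1$.

Outside the exceptional case, the sequence $\varepsilon_1,\dots,\varepsilon_b$ contains both $0$ and $1$. Then, in the cyclic order, some factor $x_i$ is directly followed by a factor $x_{i+1}^+$. After a cyclic permutation, these two form a single factor $x_ix_{i+1}^+$ in Lemma 4. This lowers the bound by one. ∎

## 4. A zero estimate on the cube

Polynomials vanishing to high order on the cube are studied, for a different purpose, in [SW]. We need the following estimate for homogeneous ones.

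**Lemma 6.** *Let $p\in\mathbb Q[t_1,\dots,t_s]$ be non-zero and homogeneous of degree $N$. Then*
$$\sum_{0\ne\varepsilon\in\{0,1\}^s}\operatorname{ord}_\varepsilon p\ \le\ (2^{s-1}-1)\,N .$$

*Proof.* For $\varepsilon\in\{0,1\}^s$, let $p^\varepsilon$ be obtained from $p$ by replacing $t_i$ with $1-t_i$ whenever $\varepsilon_i=1$. The product $Q=\prod_\varepsilon p^\varepsilon$ is non-zero of degree $2^sN$. It is invariant under each substitution $t_i\mapsto1-t_i$. Hence
$$Q=R\big(t_1(1-t_1),\dots,t_s(1-t_s)\big)$$
for a polynomial $R$ of degree $2^{s-1}N$.

The functions $t_i(1-t_i)$ are local coordinates at the origin. Therefore
$$\sum_{\varepsilon\in\{0,1\}^s}\operatorname{ord}_\varepsilon p=\operatorname{ord}_0Q=\operatorname{ord}_0R\le\deg R=2^{s-1}N.$$
Since $p$ is homogeneous, the term $\varepsilon=0$ equals $N$. ∎

Without homogeneity, the argument only bounds the average order by $N/2$. The large contribution of the origin is what brings the slope in Theorem 1 below $\frac12$.

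*Proof of Theorem 1.* If all $x_i$ are equal, the correlator vanishes. Otherwise choose a set $J$ of $s$ indices containing every $i$ with $a_i>1$. The correlator is then a coefficient of the polynomial (4).

Let $d$ be the integer (1), and let $\varphi\colon\mathcal L_n(F)\to\mathbb Q$ be a linear form vanishing on $\mathcal D_d$. Applying $\varphi$ to the coefficients of $P$ gives a homogeneous polynomial $p$ of degree $N$. By Proposition 5, $p$ has order at least $d-b+3$ at every non-zero vertex of the cube. The only exception is one vertex when $s=b$, where the order is at least $d-b+2$.

If $p\neq 0$, Lemma 6 gives
$$(2^s-1)(d-b+3)-\eta\le(2^{s-1}-1)N .$$
But by (1) we have
$$d-b+3>\frac{(2^{s-1}-1)N+\eta}{2^s-1}.$$
So $p=0$. As $\varphi$ was arbitrary, every coefficient of $P$ lies in $\mathcal D_d$. ∎

## 5. Applications

### 5.1. Two long blocks

Taking $s=2$ and $b=m+2$ in Theorem 1 gives the following.

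**Corollary 7.** *A correlator of weight $n$ consisting of two constant blocks and $m\ge1$ further letters, in any order, has depth at most*
$$\Big\lfloor\frac{n+2m-1}{3}\Big\rfloor .$$

**Remark 8.** The slope $\frac13$ is optimal for every $m$. Indeed, let $p=\lfloor(n+1)/3\rfloor$, and take $n$ so large that $q=n+1-p-m$ is positive. In $\operatorname{Cor}(\{1\}^p,\{0\}^q,x_1,\dots,x_m)$, specialise $x_1,\dots,x_{m-1}$ to $0$, and $x_m$ to either $z$ or $0$. By (2), the difference of the two results is $\pm S_{n-p,p}(z)$. This has depth $p$ by the cobracket argument in [CGR, Remark 8].

For $s\ge3$ we do not know whether the slope in Theorem 1 can be lowered to $\frac13$.

### 5.2. Multiple polylogarithms of bounded height

The *height* of an index $(n_1,\dots,n_d)$ is the number of entries $n_i\ge2$. The Nielsen polylogarithms correspond to the indices of height $1$ with $n_d\ge2$.

**Corollary 9.** *Suppose $(n_1,\dots,n_d)$ has weight $n$ and height $h$, with $n_d\ge2$. Then $\operatorname{Li}_{n_1,\dots,n_d}(1,\dots,1,z)$ has depth at most*
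$$2h-1+\Big\lfloor\frac{2^{2h-1}-1}{2^{2h}-1}\,(n-2h)\Big\rfloor .$$

*Proof.* By (2), (3) and cyclic symmetry, the function equals $\pm(\operatorname{Cor}(w,z)-\operatorname{Cor}(w,0))$, where the word $w$ in $0$ and $1$ has $2h$ blocks. Apply Theorem 1 to both terms, with $s=2h$ and $b=2h+1$. ∎

### 5.3. The higher Nielsen formulae

*Proof of Theorem 2.* By (2) and (3),
$$(-1)^k\operatorname{Li}_{k;1,\dots,1}(z_1,\dots,z_k)=\operatorname{Cor}(\{0\}^k,w_0,\dots,w_k)-\operatorname{Cor}(\{0\}^{k+1},w_0,\dots,w_{k-1}).$$
The second correlator has $k$ non-zero entries, so it lies in $\mathcal D_{k-1}$.

We have $w_i=w_{i-1}$ exactly when $z_i=1$. Hence $w_0,\dots,w_k$ splits into $m+1$ constant blocks, of which $r$ have length greater than $1$. We apply Theorem 1 to the first correlator, with $n=2k$, $b=m+2$ and $s=r+1$. The bound (1) is at most $k-1$ precisely when
$$(2^r-1)(2k-m-1)+\eta<(2^{r+1}-1)(k-m),$$
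that is, when
$$k>2^rm-(2^r-1-\eta).\tag{5}$$

If $m=0$, then $r=\eta=1$, and (5) reads $k>0$. If $m\ge1$, then $\eta=1$ forces $r=m+1\ge2$. So $2^r-1-\eta>0$ in either case $\eta=0$ or $\eta=1$, and (5) follows from $k\ge2^rm$.

Statement 2 follows because $r\le m+1$. For statement 1, replace the arguments outside the given run of ones by independent variables. Then $r=1$ and $k\ge2m$, so the reduction holds, and we specialise the variables. ∎

**Example 10.** The proof is constructive. In weight $8$, put
$$c_j=\operatorname{Cor}(\{0\}^{6-j},\{1\}^{j+1},x,y),\qquad 0\le j\le5 .$$
The elements $c_0,c_1$ have depth at most $3$ by definition. The same holds for $c_4,c_5$ after translating by $-1$.

The value and the first derivative of $\sum c_jt^j$ at $t=1$ are
$$A=\operatorname{Cor}_8(0^+1^+xy)\in\mathcal D_2,\qquad B=\operatorname{Cor}_8(0^+1^+1^+xy)\in\mathcal D_3 .$$
Consequently
$$c_2=3A-B-3c_0-2c_1+c_4+2c_5\in\mathcal D_3 .$$
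Since $c_2\equiv\operatorname{Li}_{4;1,1,1,1}(1,1,x,y/x)$ modulo $\mathcal D_3$, this is the required reduction.

## 6. The algebraic functional equations in general weight

Let $a,b,c$ be non-zero integers with $a+b+c=0$ and $a>0$. Let $t$ be an indeterminate, and let $p_i$ run over the roots of $x^a(1-x)^b=t$.

Gangl [Ga1] found functional equations for $\operatorname{Li}_2$, $\operatorname{Li}_3$ and $\operatorname{Li}_4$ in the anharmonic images of the $p_i$. Analogues for $S_{3,2}$, $S_{4,2}$, $S_{5,2}$ and $S_{5,3}$ are proved in [CGR], one weight at a time. Interpolation at three points treats all weights at once.

As in [CGR], we work in this section with symbols modulo products. In weight $n$, we write $\equiv$ for equality of these symbols modulo the Nielsen polylogarithms $S_{n-p,p}$ with $p\le m-1$, evaluated at $p_i$, $1-p_i$ and $1-p_i^{-1}$.

**Theorem 11.** *For every $m\ge1$,*
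$$\sum_iS_{2m-1,m}(p_i)\equiv0,$$
$$\sum_i\Big(\frac1bS_{2m,m}(p_i)-\frac1aS_{2m,m}(1-p_i)\Big)\equiv0,$$
$$\sum_i\Big(\frac1bS_{2m+1,m}(p_i)-\frac1aS_{2m+1,m}(1-p_i)+\frac1cS_{2m+1,m}(1-p_i^{-1})\Big)\equiv0 .$$

*Proof.* We use the dictionary of [CGR, §3.3]. A form $f(X,Y)$ of degree $n-2$ is read as a symmetric tensor, with $X\leftrightarrow z$ and $Y\leftrightarrow1-z$. It represents the symbol $-((1-z)\wedge z)\otimes f$. The functions $S_{q,p}(z)$, $S_{q,p}(1-z)$ and $S_{q,p}(1-z^{-1})$ are represented by the coefficients of $\alpha^{q-1}\beta^{p-1}$ in
$$(\alpha X+\beta Y)^{n-2},\qquad-(\beta X+\alpha Y)^{n-2},\qquad(-(\alpha+\beta)X+\alpha Y)^{n-2},\tag{6}$$
respectively.

It follows that
$$E_n(z)=\sum_{q+p=n}a^{q-1}b^{p-1}S_{q,p}(z)$$
has symbol $-((1-z)\wedge z)\otimes\big(z^a(1-z)^b\big)^{\otimes(n-2)}$. Now $b\,(1-p_i)\wedge p_i=t\wedge p_i$, and $\prod_ip_i$ is $\pm t$ or $\pm1$. Hence the symbol of $\sum_iE_n(p_i)$ vanishes. It remains to identify $E_n(z)$ modulo lower depth.

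A linear form $\ell$ on the forms of degree $n-2$ is determined by the polynomial
$$g(\alpha,\beta)=\ell\big((\alpha X+\beta Y)^{n-2}\big).$$
By (6), $\ell$ kills all three families with $p\le m-1$ if and only if
$$g=\big(\alpha\beta(\alpha+\beta)\big)^{m-1}u(\alpha,\beta)$$
for some form $u$. For $n=3m-1,\,3m,\,3m+1$ the degree of $u$ is $0,\,1,\,2$, respectively.

The product $\alpha\beta(\alpha+\beta)$ is invariant under both substitutions in (6). So the values of $\ell$ on $S_{n-m,m}$ at $z$, $1-z$ and $1-z^{-1}$ are
$$u(1,0),\qquad -u(0,1),\qquad u(-1,1).$$
Its value on $E_n(z)$ is $(-abc)^{m-1}u(a,b)$.

In the three cases we have, respectively,
$$u(a,b)=u(1,0),$$
$$u(a,b)=a\,u(1,0)+b\,u(0,1),$$
$$u(a,b)=-ac\,u(1,0)-bc\,u(0,1)-ab\,u(-1,1).$$
Thus, modulo lower depth, $E_n(z)$ is a non-zero multiple of the summand in the corresponding formula of the theorem. Summing over $z=p_i$ finishes the proof. ∎
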